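\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathrm{M}}
\newcommand{\mg}{\mathrm{M}(G)}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\graph}{\mathrm{Graph}}
\newcommand{\pw}{\pi w}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
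\newcommand{\TMD}{\mathsf{TMD}}
\newcommand{\AMD}{\mathsf{AMD}}
\newcommand{\GPP}{\mathsf{GPP}}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\title{Topological groups with absolute minimal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basso and Zucker introduced the class $\TMD$ of topological groups with tractable minimal dynamics. They showed that the universal minimal flow (UMF) of such a group is described by a Ramsey property and, up to Gleason completion, is unchanged by forcing. We determine exactly which topological groups have a UMF that is unchanged in this sense. The resulting class $\AMD$ is characterized by a Ramsey game and is $\Delta_1$ in the L\'evy hierarchy. For Polish groups we obtain a dichotomy in ZFC: the UMF has countable $\pi$-weight if the group is in $\AMD$, and $\pi$-weight continuum otherwise. Non-compact locally compact groups are never in $\AMD$.

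The class $\AMD$ is strictly larger than $\TMD$. Using the Halpern--L\"auchli theorem, we compute the UMF of the isometry group of a countable ultrametric space, and find that it has countable $\pi$-weight but no comeager orbit. This group gives negative answers to four questions of Basso and Zucker.
\end{abstract}

\section{Introduction}

This paper concerns the boundary between those topological groups whose minimal flows can be described and those whose minimal flows cannot. Definitions and conventions are collected in Section~\ref{Sec:Background}.

Every topological group $G$ has a universal minimal flow $\mg$. Kechris, Pestov, and Todor\v{c}evi\'c \cite{KPT} computed it for many automorphism groups of countable structures by relating it to structural Ramsey theory, a method now known as \emph{KPT correspondence}. When $G$ is Polish and $\mg$ is metrizable, $\mg$ has a comeager orbit \cite{BYMT}. The class $\GPP$ of Polish groups for which $\mg$ has a comeager orbit is larger, as shown by Kwiatkowska \cite{Kw}. Basso and Zucker \cite{BZ} extended it to a class $\TMD$ of arbitrary topological groups. They proved that $\TMD$ is characterized by an abstract KPT correspondence, that it is $\Delta_1$, and that every $G\in\TMD$ satisfies
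\begin{equation}\label{Eq:Abs}
\M^\sfW(G)\cong \rmS_G(\mg^\sfW)\quad\text{in every forcing extension }\sfW
\end{equation}
\cite[Theorems~9.20, 10.5 and 10.8]{BZ}. Here $\M^\sfW(G)$ is the universal minimal flow computed in $\sfW$, $\mg^\sfW$ is the interpretation of the old one, and $\rmS_G$ is the Gleason completion. They also showed that $\mg$ has countable $\pi$-weight when $G\in\GPP$.

Countably infinite discrete groups lie at the other extreme. For these, $\mg$ is the Gleason cover of $2^\fc$, so its $\pi$-weight is $\fc=2^{\aleph_0}$. This is a theorem of Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ}, following earlier work in \cite{BB, Turek}. Barto\v{s}ov\'a \cite{Bar} used it to identify the space $\mg$ for totally disconnected, locally compact Polish groups with a compact open normal subgroup.

Basso and Zucker suggested that $\TMD$ is the largest class admitting a meaningful KPT correspondence. They asked whether groups outside of it must behave like discrete groups, in the following four senses (numbers refer to the arXiv version of \cite{BZ}).
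\begin{itemize}
\item If $G$ is Polish and not in $\GPP$, is the $\pi$-weight of $\mg$ uncountable, or even $\fc$? (Question~7.9)
\item If $G\notin\TMD$, does \eqref{Eq:Abs} fail? (Question~10.9)
\item If $G\notin\TMD$, is the tau-topology on $\aut(\mg)$ non-Hausdorff? (Question~8.18)
\item If $G_0,G_1\notin\TMD$, is $\M(G_0\times G_1)$ different from the Gleason completion of $\M(G_0)\times\M(G_1)$? (Question~6.11)
\end{itemize}
We show that all four answers are negative. For the first two, we find the exact dividing line. The paper has three main parts.
\vspace{3mm}

\noindent\textbf{KPT correspondence beyond $\TMD$:} In Section~\ref{Sec:Game} we attach to each minimal flow a family of open games, in which one player tries to arrive at a true finite Ramsey statement. Theorem~\ref{Thm:Main} says that an arbitrary topological group satisfies \eqref{Eq:Abs} if and only if this player wins all of the games on some minimal flow $X$. In that case $\mg\cong\rmS_G(X)$. We call this class of groups $\AMD$, for \emph{absolute minimal dynamics}. It contains $\TMD$ and is $\Delta_1$ (Theorem~\ref{Thm:Delta}). Thus the absoluteness theorem of \cite{BZ} is extended to the largest class for which it can hold, and membership in that class still has a Ramsey-theoretic certificate.
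\vspace{3mm}

\noindent\textbf{A dichotomy for Polish groups:} Theorem~\ref{Thm:Dichotomy} says that for Polish $G$, the $\pi$-weight of $\mg$ is countable if $G\in\AMD$ and equals $\fc$ if $G\notin\AMD$. No intermediate value occurs, whatever the size of the continuum. With a theorem of Bandlow \cite{Bandlow}, it follows that $\mg$ is finite or co-absolute with one of $2^\omega$ and $2^\fc$. The last case holds for every non-compact locally compact Polish group (Corollary~\ref{Cor:LC}), which extends the computation in \cite{GTWZ}. The proof builds a perfect family of independent functions by a fusion in the style of Mycielski \cite{Myc}. The main step is Proposition~\ref{Prop:Rectangle}, which makes the fusion possible inside a non-metrizable flow.
\vspace{3mm}

\noindent\textbf{A group in $\AMD\setminus\TMD$:} Let $H$ be the isometry group of the countable ultrametric space of eventually zero binary sequences, topologized as a permutation group. It is a dense subgroup of the compact group $K$ of automorphisms of the binary tree. Theorem~\ref{Thm:Example} says that $\M(H)\cong\rmS_H(K)$, and Corollary~\ref{Cor:Answers} deduces the four negative answers. The infinitely branching counterparts of $H$ were treated by Nguyen Van Th\'e \cite{NVT} and have metrizable universal minimal flows. For $H$, the Ramsey statement we need is the Halpern--L\"auchli theorem \cite{HL}, in a form close to the finitary grid principle of Lambie-Hanson and Zucker \cite{LHZ}.
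\vspace{3mm}

We do not extend every theorem about $\TMD$ to $\AMD$. In particular, we leave open whether the structure theorem and the closure under products proved in \cite{BZ} hold in the larger class; see Questions~\ref{Que:Structure} and~\ref{Que:Products}.

\section{Background}\label{Sec:Background}

\subsection{Topological dynamics}

Topological groups are Hausdorff. Given such a group $G$, we write $e$ for its identity and $\cN_G$ for a base of symmetric open neighborhoods of $e$. A \emph{semi-norm} is a continuous function $\sigma\colon G\to[0,\infty)$ with $\sigma(e)=0$, $\sigma(g^{-1})=\sigma(g)$, and $\sigma(gh)\leq\sigma(g)+\sigma(h)$. Each $U\in\cN_G$ contains $\{g:\sigma(g)<1\}$ for some semi-norm $\sigma$.

A \emph{$G$-flow} is a non-empty compact Hausdorff space with a continuous left action of $G$. Subflows are non-empty, and a \emph{$G$-map} is a continuous equivariant map. We write $\op(X)$ for the set of non-empty open subsets of $X$. For $x\in X$ and $A\subseteq X$, put
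\[\R(x,A)=\{g\in G: gx\in A\}.\]
Given a finite $F\subseteq G$, a set $S\subseteq G$ is \emph{$F$-syndetic} if it meets $Fh$ for every $h\in G$. It is \emph{syndetic} if this holds for some finite $F$. We use the following standard facts; see \cite{Aus}.

\begin{fact}\label{Fact:Basic}\mbox{}
\begin{enumerate}
\item If $X$ is minimal, $A\in\op(X)$, and $D\subseteq G$ is dense, then $F^{-1}A=X$ for some $F\in\fin{D}$. For this $F$, every set $\R(x,A)$ is $F$-syndetic.
\item Every $G$-map from $\mg$ to itself is an automorphism. Hence for any flow $Y$, the minimal subflows of $\mg\times Y$ are exactly the sets $\graph(\phi)$, where $\phi\colon\mg\to Y$ is a $G$-map.
\end{enumerate}
\end{fact}

Given $U\in\cN_G$, a set $A\in\op(X)$ is \emph{$U$-TT} if $A\subseteq\ol{UB}$ for every $B\in\op(A)$. This property passes to non-empty open subsets. By definition, $G\in\TMD$ if for each $U\in\cN_G$, every member of $\op(\mg)$ contains a $U$-TT set. A Polish group is in $\TMD$ iff it is in $\GPP$, iff each of its minimal flows has a comeager orbit \cite[Section~7.2]{BZ}.

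\subsection{Irreducible maps}

A \emph{$\pi$-base} of a space $X$ is a family $\mathcal A\subseteq\op(X)$ such that every member of $\op(X)$ contains a member of $\mathcal A$. The \emph{$\pi$-weight} $\pw(X)$ is the least size of a $\pi$-base. A $G$-map $\pi\colon Y\to X$ between minimal flows is \emph{irreducible} if every $B\in\op(Y)$ contains $\pi^{-1}[A]$ for some $A\in\op(X)$. Irreducible maps preserve $\pi$-weight. If a composition $\theta\circ\pi$ of $G$-maps between minimal flows is irreducible, then so is $\pi$.

The \emph{Gleason completion} $\rmS_G(X)$ of a minimal flow $X$ is its universal irreducible extension \cite[Fact~4.4]{BZ}, and it is again minimal. By Fact~\ref{Fact:Basic}, two $G$-maps $\mg\to X$ differ by an automorphism of $\mg$. It follows that $\mg\cong\rmS_G(X)$ iff some, equivalently every, $G$-map $\mg\to X$ is irreducible.

\subsection{Outer models}

We follow \cite[Section~10.1]{BZ}. Let $\sfV\subseteq\sfW$ be transitive models of a sufficiently large fragment of ZFC. A topological group $(G,\cN_G)$ of $\sfV$ is a topological group in $\sfW$, with the same base. If $X$ is a $G$-flow in $\sfV$, its \emph{interpretation} $X^\sfW$ is the completion in $\sfW$ of $X$ with respect to the uniformity it has in $\sfV$. This is a $G$-flow containing $X$ densely, and it is minimal if $X$ is. The $G$-maps of $\sfV$ extend to the interpretations. If a base of $X$ becomes countable in $\sfW$, then $X^\sfW$ is metrizable. We count $\sfV$ among its own forcing extensions.

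\section{The strategic Ramsey property}\label{Sec:Game}

Fix a topological group $G$, a minimal $G$-flow $X$, and a point $x_0\in X$.

\begin{defin}\label{Def:Game}
Given $U\in\cN_G$ and a non-empty $F_0\in\fin{G}$, the \emph{$(U,F_0)$-game} on $(X,x_0)$ is played as follows. In round $n\geq1$, player I chooses $A_n\in\op(X)$, and then player II chooses $F_n\in\fin{G}$. The position $(A_1,F_1,\dots,A_n,F_n)$ is \emph{Ramsey} if for every $F_0$-syndetic $S\subseteq G$, there are $1\leq i\leq n$ and $h\in G$ with
\begin{equation}\label{Eq:Ramsey}
F_ih\cap\R(x_0,A_i)\subseteq US.
\end{equation}
Player I wins if a Ramsey position is reached. We say that $(X,x_0)$ has the \emph{strategic Ramsey property} (SRP) if I has a winning strategy in the $(U,F_0)$-game for all $U$ and $F_0$.
\end{defin}

To compare this with the usual KPT correspondence, think of $x_0$ as an expansion of a structure and of $S$ as a color class. The set $A_i$ specifies a small expanded structure, and $F_i$ specifies a large unexpanded one. Then \eqref{Eq:Ramsey} asks for a copy of the large structure in which all copies of the small one have the given color. The new feature is that I may choose the small structures in response to the large ones.

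Being Ramsey is a finite combinatorial statement.

\begin{lemma}\label{Lem:Finitary}
A position is Ramsey iff there is $P\in\fin{G}$ with the following property: whenever $S\subseteq F_0P$ meets $F_0h$ for all $h\in P$, there are $i$ and $h\in P$ satisfying \eqref{Eq:Ramsey}.
\end{lemma}

\begin{proof}
If $P$ is as stated and $S$ is $F_0$-syndetic, apply the property to $S\cap F_0P$. Conversely, suppose that each $P$ has a counterexample $S_P$. Let $S\in 2^G$ be the limit of the $S_P$ along a cofinal ultrafilter $\cU$ on $\fin{G}$. Since $F_0$ is finite, $S$ is $F_0$-syndetic. Given $i$ and $h$, there is a single $g\in F_i$ with $gh\in\R(x_0,A_i)\setminus US_P$ for $\cU$-many $P$. Each $s\in S$ belongs to $S_P$ for $\cU$-many $P$, so $gh\notin US$. Thus $S$ shows that the position is not Ramsey.
\end{proof}

\begin{prop}\label{Prop:Upward}
Let $\sfV\subseteq\sfW$ be transitive models. If $(X,x_0)$ has the SRP in $\sfV$, then $(X^\sfW,x_0)$ has the SRP in $\sfW$.
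\end{prop}

\begin{proof}
Each $A\in\op(X)$ from $\sfV$ has the form $X\cap A'$ for some open $A'\subseteq X^\sfW$, and $\R(x_0,A')=\R(x_0,A)$. The moves available to II are the same in both models. So I can follow a winning strategy from $\sfV$, playing $A'$ in place of $A$. By Lemma~\ref{Lem:Finitary}, the two models agree on which of the resulting positions are Ramsey. The tree of non-Ramsey positions consistent with the strategy has a rank function in $\sfV$, so it is well-founded in $\sfW$.
\end{proof}

For the rest of the section, fix a $G$-map $\pi\colon\mg\to X$ and a point $m\in\pi^{-1}[x_0]$.

\begin{lemma}\label{Lem:Reply}
Let $B\in\op(\mg)$ and $U\in\cN_G$, let $D\subseteq G$ be dense, and put $S=\R(m,B)$. If $A\in\op(X)$ and $\pi^{-1}[A]\not\subseteq\ol{UB}$, then there is $F\in\fin{D}$ such that $Fh\cap\R(x_0,A)\not\subseteq US$ for every $h\in G$.
\end{lemma}

\begin{proof}
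The set $C=\pi^{-1}[A]\setminus\ol{UB}$ is non-empty and open, and $\R(m,C)\subseteq\R(x_0,A)\setminus US$. Apply Fact~\ref{Fact:Basic}(1) to $C$.
\end{proof}

Every member of $\op(\mg)$ contains a set of the form $\ol{UB}$. So the lemma has the following immediate consequence, which we use in Section~\ref{Sec:Example}.

\begin{corollary}\label{Cor:Static}
Suppose that for every $U\in\cN_G$ and every syndetic $S\subseteq G$, there is $A\in\op(X)$ such that each $F\in\fin{G}$ admits $h\in G$ with $Fh\cap\R(x_0,A)\subseteq US$. Then $\pi$ is irreducible.
\end{corollary}

\begin{prop}\label{Prop:SRP}
If $(X,x_0)$ has the SRP, then $\pi$ is irreducible and $\pw(\mg)\leq\kappa$, where $\kappa$ is the maximum of $\aleph_0$ and the weight of $G$.
\end{prop}

\begin{proof}
Fix a dense $D\subseteq G$ and a subfamily $\cN\subseteq\cN_G$ which is still a base at $e$, both of size at most $\kappa$. For each $U\in\cN$ and non-empty $F_0\in\fin{D}$, fix a winning strategy for I in the $(U,F_0)$-game. Let $\mathcal A\subseteq\op(X)$ consist of all moves made by these strategies when II plays only subsets of $D$. Then $|\mathcal A|\leq\kappa$. Both conclusions follow once we show that $\{\pi^{-1}[A]:A\in\mathcal A\}$ is a $\pi$-base of $\mg$.

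Suppose not. Then there are $B\in\op(\mg)$ and $U\in\cN$ such that $\pi^{-1}[A]\not\subseteq\ol{UB}$ for every $A\in\mathcal A$. Choose $F_0\in\fin{D}$ so that $S=\R(m,B)$ is $F_0$-syndetic. In the $(U,F_0)$-game, let II answer each move of the fixed strategy with the set given by Lemma~\ref{Lem:Reply}. Then $S$ shows that no position in this play is Ramsey, a contradiction.
\end{proof}

\section{Large subflows}\label{Sec:Large}

We now study what happens when I fails to win a game on $\mg$. \textbf{Throughout this section, we fix} $M=\mg$, a point $m\in M$, a neighborhood $U\in\cN_G$, a non-empty $F_0\in\fin{G}$, and a semi-norm $\sigma$ with $\{g:\sigma(g)<1\}\subseteq U$.

Let $Y$ be the set of functions $f\colon G\to[0,1]$ such that for all $g,h\in G$,
\[|f(g)-f(h)|\leq\sigma(gh^{-1})\qquad\text{and}\qquad\max\{f(g'h):g'\in F_0\}=1.\]
With the topology of pointwise convergence and the action $(t\cdot f)(g)=f(gt)$, this is a $G$-flow. Note that a $G$-map $\phi\colon M\to Y$ satisfies $\phi(hx)(g)=\phi(x)(gh)$. For $A\in\op(M)$, define the invariant open set
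\[O_A=\{(x,f)\in M\times Y: \exists g\in G\ (gx\in A\text{ and }f(g)<1/2)\}.\]

\begin{defin}
A family $\mathcal F$ of subflows of $M\times Y$ is \emph{persistent} if for every $Z\in\mathcal F$ and $A\in\op(M)$, there is $Z'\in\mathcal F$ with $Z'\subseteq Z\cap O_A$. A subflow is \emph{large} if it belongs to some persistent family. The large subflows themselves form a persistent family.
\end{defin}

Given a position $p=(A_1,F_1,\dots,A_n,F_n)$ of the $(U,F_0)$-game on $(M,m)$, let $Z_p$ be the closed invariant set
\[\{(x,f)\in M\times Y:\forall\, 1\leq i\leq n\ \forall h\in G\ \exists g\in F_i\ (ghx\in\ol{A_i}\text{ and }f(gh)=0)\}.\]

\begin{lemma}\label{Lem:GameLarge}
If $p$ is not Ramsey, then $Z_p\neq\emptyset$. If I has no winning strategy in the $(U,F_0)$-game on $(M,m)$, then there is a large subflow.
\end{lemma}

\begin{proof}
Suppose $S$ shows that $p$ is not Ramsey. Put
\[f(g)=\max\Big(0,\,1-\inf_{s\in S}\sigma(gs^{-1})\Big).\]
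This function equals $1$ on $S$ and vanishes off $US$. Hence $f\in Y$ and $(m,f)\in Z_p$.

Now let $\mathcal P$ be the set of positions from which I has no winning strategy. By hypothesis $\mathcal P$ contains the empty position, and no member of $\mathcal P$ is Ramsey. Given $p\in\mathcal P$ and $A\in\op(M)$, choose $A'\in\op(M)$ with $\ol{A'}\subseteq A$. There is $F$ such that $q=p^\frown(A',F)\in\mathcal P$, as otherwise I would win from $p$ by playing $A'$. We have $Z_q\subseteq Z_p\cap O_A$. So $\{Z_p:p\in\mathcal P\}$ is persistent.
\end{proof}

Call a $G$-map $\phi\colon M\to Y$ a \emph{condensation map} of a subflow $Z$ if $\graph(\phi)\subseteq Z$ and every invariant open set containing $\graph(\phi)$ contains a large subflow of $Z$.

\begin{lemma}\label{Lem:Condensation}
Every large subflow $Z$ has a condensation map.
\end{lemma}

\begin{proof}
We first claim that if $O$ is an invariant open set containing no large subflow of $Z$, then $Z\setminus O$ is large. Indeed, the sets $Z'\setminus O$, for $Z'\subseteq Z$ large, are non-empty, closed, and invariant. They form a persistent family, because $Z''\subseteq Z'\cap O_A$ implies $Z''\setminus O\subseteq(Z'\setminus O)\cap O_A$.

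Suppose that $Z$ has no condensation map. By Fact~\ref{Fact:Basic}(2), each minimal subflow of $Z$ then lies in an invariant open set containing no large subflow of $Z$. These open sets cover $Z$, since every orbit closure contains a minimal subflow. Let $O_1,\dots,O_n$ be a finite subcover. Applying the claim $n$ times shows that $Z\setminus(O_1\cup\dots\cup O_n)$ is large. This is absurd, as that set is empty.
\end{proof}

The next proposition shrinks finitely many large subflows so that a given pattern occurs syndetically, no matter which functions are chosen from them.

\begin{prop}\label{Prop:Rectangle}
Let $Z_1,\dots,Z_k$ be large and let $g_1,\dots,g_k\in G$. There are large subflows $Z_i'\subseteq Z_i$ and $E\in\fin{G}$ with the following property. Whenever $x\in M$ and $(x,f_i)\in Z_i'$ for all $i\leq k$, there is $h\in E$ such that $f_i(g_ih)<1/2$ for all $i\leq k$.
\end{prop}

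\begin{proof}
We first choose one $G$-map in each $Z_i$. Put $A_0=M$. Given $A_{i-1}\in\op(M)$, choose a large $Z_i^0\subseteq Z_i\cap O_{g_iA_{i-1}}$ and a condensation map $\phi_i$ of $Z_i^0$. Since $\graph(\phi_i)\subseteq O_{g_iA_{i-1}}$, some $y\in g_iA_{i-1}$ satisfies $\phi_i(y)(e)<1/2$. Hence the open set
\[A_i=\{x\in A_{i-1}:\phi_i(x)(g_i)<1/2\}\]
contains $g_i^{-1}y$, and the induction continues.

Consider the invariant open set
\[Q=\{(x,f_1,\dots,f_k)\in M\times Y^k:\exists h\in G\ \forall i\leq k\ f_i(g_ih)<1/2\}.\]
Call a tuple $(P_1,\dots,P_k)$ of subflows of $M\times Y$ \emph{good} if $(x,f_1,\dots,f_k)\in Q$ whenever $(x,f_i)\in P_i$ for all $i$. The tuple $(\graph(\phi_1),\dots,\graph(\phi_k))$ is good: given $x\in M$, minimality provides $h$ with $hx\in A_k$, and then $\phi_i(x)(g_ih)=\phi_i(hx)(g_i)<1/2$ for all $i$.

We now replace the graphs by large subflows, one at a time. Suppose $(P_1,\dots,P_k)$ is good and $P_j=\graph(\phi_j)$. Let $C$ be the set of $(x,f_j)\in M\times Y$ for which there are $f_i$ $(i\neq j)$ with $(x,f_i)\in P_i$ and $(x,f_1,\dots,f_k)\notin Q$. Then $C$ is invariant and disjoint from $P_j$. It is also closed, being a projection of a compact set. As $\phi_j$ is a condensation map, some large $Z_j'\subseteq Z_j^0$ is disjoint from $C$. The tuple remains good when $P_j$ is replaced by $Z_j'$.

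After $k$ steps, $(Z_1',\dots,Z_k')$ is good. The set of $(x,f_1,\dots,f_k)$ with $(x,f_i)\in Z_i'$ for all $i$ is a compact subset of $Q$, so finitely many $h$ suffice.
\end{proof}

\begin{prop}\label{Prop:Perfect}
Let $\sfV\subseteq\sfW$ be transitive models, possibly equal. Suppose that in $\sfV$ there is a large subflow of $M\times Y$, and that $G$ is separable in $\sfW$. Then in $\sfW$ we have $\pw(\M^\sfW(G))\geq\fc$.
\end{prop}

\begin{proof}
We work in $\sfW$, except that $M$, the subflows of $M\times Y$, and largeness are those of $\sfV$. Fix a dense set $D=\{d_n:n<\omega\}\subseteq G$.

By induction on $n$, choose large subflows $Z_s$ for $s\in2^n$, with $Z_t\subseteq Z_s$ whenever $t$ extends $s$, which meet the following requirement. For all distinct $s_1,\dots,s_k\in2^n$ and all $g_1,\dots,g_k\in\{d_0,\dots,d_n\}$, the subflows $Z_{s_1},\dots,Z_{s_k}$ themselves have the property in Proposition~\ref{Prop:Rectangle}, for some finite $E$. To do this, start each node with the subflow of its predecessor and apply the proposition in $\sfV$ finitely many times. The property is preserved when the subflows shrink.

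Each $Z_s$ projects onto $M$, so we may choose $f_s$ with $(m,f_s)\in Z_s$. Fix a non-principal ultrafilter $\cU$ on $\omega$. For $b\in2^\omega$, let $f_b$ be the pointwise limit of the $f_{b|n}$ along $\cU$. Then $f_b\in Y'$, where $Y'$ is the flow given by the definition of $Y$ in $\sfW$.

Let $b_1,\dots,b_k\in2^\omega$ be distinct and let $g_1,\dots,g_k\in D$. Choose $n$ so that the $b_i|n$ are distinct and all $g_i$ lie in $\{d_0,\dots,d_n\}$, and let $E$ be the corresponding finite set. For $\ell\geq n$ and $t\in G$, we have $(tm,t\cdot f_{b_i|\ell})\in Z_{b_i|n}$ for all $i$. So some $h\in E$ satisfies $f_{b_i|\ell}(g_iht)<1/2$ for all $i$. Taking the limit in $\ell$ gives
\begin{equation}\label{Eq:Indep}
\forall t\in G\ \exists h\in E\ \forall i\leq k\quad f_{b_i}(g_iht)\leq1/2.
\end{equation}
This is a closed invariant condition on the point $(f_b)_b\in(Y')^{2^\omega}$, so it holds throughout the orbit closure of that point. Let $\psi$ be a $G$-map from $\M^\sfW(G)$ into this orbit closure. For $b\in2^\omega$, put
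\[B_b=\{x\in\M^\sfW(G):\psi(x)_b(e)>1/2\}.\]
This set is open, and it is non-empty because each member of $Y'$ takes the value $1$.

We claim that each $A\in\op(\M^\sfW(G))$ is contained in only finitely many $B_b$. Choose $g_1,\dots,g_k\in D$ with $\bigcup_i g_i^{-1}A=\M^\sfW(G)$, and let $b_1,\dots,b_k$ be distinct. Apply \eqref{Eq:Indep} with $t=e$ to $\psi(x)$, for any $x$. We get $h$ such that $g_ihx\notin B_{b_i}$ for all $i$. But $g_ihx\in A$ for some $i$, and for this $i$ we have $A\not\subseteq B_{b_i}$. So $A$ is contained in fewer than $k$ of the sets $B_b$, proving the claim.

Every $B_b$ contains a member of any given $\pi$-base. By the claim, that $\pi$-base has at least $\fc$ members.
\end{proof}

\section{Topological groups with absolute minimal dynamics}\label{Sec:AMD}

\subsection{The main theorem}

\begin{theorem}\label{Thm:Main}
For a topological group $G$, the following are equivalent.
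\begin{enumerate}
\item There are a minimal $G$-flow $X$ and $x_0\in X$ such that $(X,x_0)$ has the SRP.
\item $(\mg,m)$ has the SRP for every $m\in\mg$.
\item In every forcing extension $\sfW$, we have $\M^\sfW(G)\cong\rmS_G(\mg^\sfW)$.
\item In some forcing extension $\sfW$, the group $G$ is separable and $\pw(\M^\sfW(G))<\fc$.
\end{enumerate}
When these hold, a minimal flow $X$ with base point $x_0$ has the SRP iff $\mg\cong\rmS_G(X)$.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$: Trivial.
\vspace{2mm}

\noindent$(1)\Rightarrow(3)$: A $G$-map $\mg\to X$ extends to the interpretations, so in $\sfW$ we have $G$-maps
\[\M^\sfW(G)\to\mg^\sfW\to X^\sfW.\]
By Proposition~\ref{Prop:Upward}, $(X^\sfW,x_0)$ has the SRP. By Proposition~\ref{Prop:SRP} applied in $\sfW$, the composition is irreducible. Hence so is the first map.
\vspace{2mm}

\noindent$(3)\Rightarrow(4)$: Choose $\sfW$ in which $G$ and a base of $\mg$ are countable. Then $\M^\sfW(G)$ is an irreducible extension of the metrizable flow $\mg^\sfW$, so it has countable $\pi$-weight.
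\vspace{2mm}

\noindent$(4)\Rightarrow(2)$: If (2) fails, Lemma~\ref{Lem:GameLarge} gives a large subflow for some choice of parameters. Then (4) fails by Proposition~\ref{Prop:Perfect}.
\vspace{2mm}

In the last statement, the forward direction is Proposition~\ref{Prop:SRP}. Conversely, let $\pi\colon\mg\to X$ be irreducible and let $\pi(m)=x_0$. Player I follows a winning strategy on $(\mg,m)$, replacing each move $A$ by some $A'\in\op(X)$ with $\pi^{-1}[A']\subseteq A$. Since $\R(x_0,A')\subseteq\R(m,A)$, a Ramsey position on $(\mg,m)$ yields a Ramsey position on $(X,x_0)$.
\end{proof}

\begin{defin}
A topological group has \emph{absolute minimal dynamics} if it satisfies the conditions of Theorem~\ref{Thm:Main}. We write $\AMD$ for the class of such groups.
\end{defin}

\begin{theorem}\label{Thm:Delta}
The class $\AMD$ is $\Delta_1$.
\end{theorem}

\begin{proof}
Let $\mathsf N$ be a transitive set containing $(G,\cN_G)$ which satisfies a finite fragment of ZFC sufficient for the arguments above. We show that $\mathsf N$ is correct about whether $G\in\AMD$.

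If $G\in\AMD$ holds in $\mathsf N$, then it holds in the universe by Proposition~\ref{Prop:Upward}. If it fails in $\mathsf N$, then $\mathsf N$ has a large subflow by Lemma~\ref{Lem:GameLarge}. For any forcing extension $\sfW$ of the universe in which $G$ is separable, Proposition~\ref{Prop:Perfect} applies to $\mathsf N\subseteq\sfW$. So Theorem~\ref{Thm:Main}(4) fails, and $G\notin\AMD$.

By reflection, such sets $\mathsf N$ exist for every $G$. Thus membership and non-membership are each equivalent to the existence of an $\mathsf N$ in which they hold, which is a $\Sigma_1$ statement.
\end{proof}

The inclusion $\TMD\subseteq\AMD$ follows from \cite[Theorem~10.8]{BZ}. Here is a direct proof, which shows that for these groups player I can ignore the moves of II.

\begin{prop}\label{Prop:TMD}
If $G\in\TMD$, then I wins the $(U,F_0)$-game on $(\mg,m)$ by playing $|F_0|$ open sets chosen in advance. In particular, $G\in\AMD$.
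\end{prop}

\begin{proof}
We use the notation of Section~\ref{Sec:Large}. Choose $U_0\in\cN_G$ on which $\sigma<1/4$. By shrinking $|F_0|$ times, find $C\in\op(M)$ such that $gC$ is $U_0$-TT for every $g\in F_0$. Choose $C'\in\op(M)$ with $\ol{C'}\subseteq C$, and let I play the sets $gC'$ for $g\in F_0$.

Suppose the resulting position $p$ is not Ramsey. By Lemma~\ref{Lem:GameLarge}, $Z_p$ contains the graph of a $G$-map $\phi$. Put $u(x)=\phi(x)(e)$. Then $|u(hx)-u(x)|\leq\sigma(h)$ for all $h$ and $x$, and $u$ has a zero in each set $gC$ with $g\in F_0$. On the other hand, given $x\in C$, there is $g\in F_0$ with $u(gx)=1$. The set $B=\{y\in gC:u(y)>3/4\}$ is then non-empty and open, so $gC\subseteq\ol{U_0B}$. Hence $u\geq1/2$ on $gC$, a contradiction.
\end{proof}

\subsection{Polish groups}

\begin{theorem}\label{Thm:Dichotomy}
Let $G$ be a second countable group, for instance a Polish group. Exactly one of the following holds.
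\begin{enumerate}
\item $G\in\AMD$, the flow $\mg$ has countable $\pi$-weight, and $\mg\cong\rmS_G(X)$ for some metrizable minimal flow $X$.
\item $G\notin\AMD$ and $\pw(\mg)=\fc$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G\in\AMD$, then $\pw(\mg)\leq\aleph_0$ by Proposition~\ref{Prop:SRP}. A flow of a separable group which has countable $\pi$-weight is an irreducible extension of a metrizable flow \cite[Proposition~7.10]{BZ}, so (1) holds.

If $G\notin\AMD$, then Theorem~\ref{Thm:Main}(4) fails for the trivial extension, so $\pw(\mg)\geq\fc$. Finally, $\mg$ is separable and regular, so its weight is at most $\fc$.
\end{proof}

Two compact spaces are \emph{co-absolute} if their Gleason covers are homeomorphic. Such spaces have the same $\pi$-weight. Bandlow \cite{Bandlow} proved that an infinite minimal flow of an $\omega$-bounded group, in particular of a second countable group, is co-absolute with some Cantor cube $2^\kappa$. Since $\pw(2^\kappa)=\kappa$ for infinite $\kappa$, the dichotomy determines the exponent.

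\begin{corollary}\label{Cor:Cubes}
If $G$ is second countable, then $\mg$ is finite, co-absolute with $2^\omega$, or co-absolute with $2^\fc$. The last case occurs iff $G\notin\AMD$.
\end{corollary}

\subsection{Locally compact groups}

Non-compact locally compact groups are not in $\TMD$ \cite[Theorem~10.6]{BZ}. We strengthen this by giving a strategy for II. Maximal separated sets, which drive the argument, are a familiar tool in this setting; see \cite{KPT, GTWZ}.

\begin{theorem}\label{Thm:LC}
If $G$ is locally compact and not compact, then $G\notin\AMD$.
\end{theorem}

\begin{proof}
Given a compact symmetric set $C\ni e$, call $T\subseteq G$ \emph{$C$-separated} if $t't^{-1}\notin C$ for all distinct $t,t'\in T$. Fix $U\in\cN_G$ with compact closure, and put $L=\ol{U}^{\,2}$. Choose $g_0\notin L^2$, put $F_0=\{e,g_0\}$, and let $C_1\supseteq Lg_0L\cup\{e\}$ be compact and symmetric.

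Suppose $T$ is $C_1$-separated. Then $S_T=G\setminus LT$ is $F_0$-syndetic. Indeed, if $h\in Lt$ and $g_0h\in Lt'$ with $t,t'\in T$, then $t't^{-1}\in Lg_0L$. This forces $t=t'$ and hence $g_0\in L^2$. Note also that $US_T\cap UT=\emptyset$.

Let $X$ be a minimal flow and $x_0\in X$. We describe a strategy for II in the $(U,F_0)$-game, during which she constructs compact symmetric sets $C_1\subseteq C_2\subseteq\cdots$. Suppose $C_n$ is given and I plays $A_n$. Choose $A_n'\in\op(X)$ and $U_n\in\cN_G$ with $U_n\subseteq U$ and $U_nA_n'\subseteq A_n$. The set $R_n=\R(x_0,A_n')$ is $E$-syndetic for some finite $E$. Choose $g\notin E^{-1}C_n^2E$ and put $E_n=E\cup Eg$. Then for every $h\in G$, there are $r,r'\in R_n\cap E_nh$ with $r'r^{-1}\notin C_n^2$. Player II sets
\[C_{n+1}=C_nE_nE_n^{-1}C_n\]
and plays a finite set $F_n$ with $C_nE_n\subseteq U_nF_n$.

We show that the position after $n$ rounds is not Ramsey. Put $T_{n+1}=\emptyset$. For $i=n,\dots,1$, let $T_i$ be maximal among the $C_i$-separated sets with $T_{i+1}\subseteq T_i\subseteq T_{i+1}\cup R_i$.

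Fix $1\leq i\leq n$ and $h\in G$, and take $r,r'\in R_i\cap E_ih$ with $r'r^{-1}\notin C_i^2$. These two points cannot both lie in $C_iT_{i+1}$. For if $r\in C_it$ and $r'\in C_it'$ with $t,t'\in T_{i+1}$, then $t't^{-1}\in C_{i+1}$, whence $t=t'$ and $r'r^{-1}\in C_i^2$. Say $r\notin C_iT_{i+1}$. By the maximality of $T_i$, we have $r\in C_it$ for some $t\in T_i\setminus T_{i+1}\subseteq R_i$. Then $t\in C_iE_ih\subseteq U_iF_ih$, so $F_ih$ meets $U_it$. Since
\[U_it\subseteq\R(x_0,A_i)\cap UT_1,\]
condition \eqref{Eq:Ramsey} fails for $S=S_{T_1}$. As $i$ and $h$ were arbitrary, the position is not Ramsey.
\end{proof}

\begin{corollary}\label{Cor:LC}
If $G$ is a non-compact locally compact Polish group, then $\mg$ is co-absolute with $2^\fc$.
\end{corollary}

\section{An isometry group outside of $\TMD$}\label{Sec:Example}

For $s\in2^{<\omega}$, write $[s]$ for the set of $v\in2^\omega$ extending $s$. Let $K$ be the automorphism group of the rooted tree $2^{<\omega}$. This is a compact metrizable group, which we also view as the isometry group of $2^\omega$ with its usual ultrametric. Let $V\subseteq2^\omega$ be the set of eventually zero sequences, and put
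\[H=\{k\in K:k[V]=V\}.\]
We give $H$ the topology of pointwise convergence on the \emph{discrete} set $V$. The members of $H$ are exactly the permutations of $V$ which preserve each equivalence relation $v|n=w|n$. So $H$ is a closed subgroup of $\mathrm{Sym}(V)$, and in particular it is Polish.

For $\ell<\omega$, let $K_\ell\leq K$ be the subgroup fixing all nodes of length $\ell$, and put $H_\ell=H\cap K_\ell$. Restricting to the cones $[s]$ for $s\in2^\ell$ identifies the pair $(H_\ell,K_\ell)$ with $(H^{2^\ell},K^{2^\ell})$. The inclusion $H\to K$ is continuous, since $K_n$ contains the pointwise stabilizer of any finite subset of $V$ that meets $[s]$ for every $s\in2^n$.

\begin{lemma}\label{Lem:Extend}
Let $P\subseteq V$ be finite, let $p\colon P\to V$ be an isometric embedding, and let $k\in K$ and $n<\omega$. If $p(v)|n=k(v)|n$ for all $v\in P$, then $p$ extends to a member of $H$ which agrees with $k$ on $2^{\leq n}$.
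\end{lemma}

\begin{proof}
Choose $N\geq n$ so that all members of $P\cup p[P]$ vanish from coordinate $N$ on. The assignments $s\mapsto k(s)$ for $|s|\leq n$ and $v|j\mapsto p(v)|j$ for $v\in P$ and $j\leq N$ define an isomorphism between two rooted subtrees of $2^{\leq N}$. Extend it level by level to an automorphism of $2^{\leq N}$. Let this automorphism act on the first $N$ coordinates of a sequence, leaving the remaining coordinates unchanged.
\end{proof}

Taking $P=\emptyset$ shows that $H_\ell$ is dense in $K_\ell$. Hence $K_\ell$ is a minimal $H_\ell$-flow under left multiplication.

\subsection{The Halpern--L\"auchli theorem}

For $s\in2^{<\omega}$, let $T_s$ be the tree of finite sequences extending $s$. Given $n\geq|s|$, a set $D\subseteq T_s$ is \emph{$n$-dense above $s$} if every member of $T_s$ of length $n$ has an extension in $D$. An \emph{$n$-matrix above} $\bar s=(s_1,\dots,s_d)$ is a product $D_1\times\dots\times D_d$ in which each $D_i$ is finite and $n$-dense above $s_i$.

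\begin{fact}[{\cite[Theorem~1]{HL}}]\label{Fact:HL}
Let $Q\subseteq\prod_{i\leq d}T_{s_i}$. Either $Q$ contains an $n$-matrix above $\bar s$ for all large $n$, or there is $\bar w\in\prod_iT_{s_i}$ such that the complement of $Q$ contains an $n$-matrix above $\bar w$ for all large $n$.
\end{fact}

We need the well-known version for finitely many colors, and include its derivation.

\begin{lemma}\label{Lem:HL}
For every finite coloring $c$ of $\prod_{i\leq d}T_{s_i}$, there are $\bar w\in\prod_iT_{s_i}$ and a color $j$ such that $c^{-1}[j]$ contains an $n$-matrix above $\bar w$ for all large $n$.
\end{lemma}

\begin{proof}
Induct on the number of colors, the case of one color being trivial. Apply Fact~\ref{Fact:HL} to the set $Q$ of tuples which do not have the last color. In the second alternative we are done.

In the first, for each large $N$ choose an $N$-matrix $\prod_iD_i^N\subseteq Q$ above $\bar s$. For each $t\in T_{s_i}$ of length at most $N$, choose an extension $e_i^N(t)\in D_i^N$. Let $c'(\bar t)$ be the limit of $c(e_1^N(t_1),\dots,e_d^N(t_d))$ along a non-principal ultrafilter on $\omega$. Then $c'$ omits the last color, so the induction hypothesis gives $\bar w$ and $j$ for $c'$. An $n$-matrix above $\bar w$ of $c'$-color $j$ is finite. So for a suitable $N$, its image under the maps $e_i^N$ is an $n$-matrix above $\bar w$ of $c$-color $j$.
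\end{proof}

\subsection{The universal minimal flow}

\begin{prop}\label{Prop:Coloring}
Let $U\leq H_\ell$ be an open subgroup, and let $\chi$ be a finite coloring of $H_\ell$ which is constant on each coset $Uh$. There are $A\in\op(K_\ell)$ and a color $j$ such that for every $F\in\fin{H_\ell}$, some $h\in H_\ell$ satisfies $Fh\cap A\subseteq\chi^{-1}[j]$.
\end{prop}

\begin{proof}
By shrinking $U$, we may assume that it is the pointwise stabilizer of distinct points $a_1,\dots,a_d\in V$. Then $\chi(h)$ depends only on the tuple $(h^{-1}a_i)_{i\leq d}$. Choose $n_0\geq\ell$ so that the nodes $s_i=a_i|n_0$ are distinct.

For $t\in2^{<\omega}$, write $t^*\in V$ for $t$ followed by zeros. Given $\bar t\in\prod_iT_{s_i}$, the map $a_i\mapsto t_i^*$ is isometric and preserves the first $n_0$ coordinates. By Lemma~\ref{Lem:Extend}, there is $h\in H_\ell$ with $h^{-1}a_i=t_i^*$ for all $i$. Put $c(\bar t)=\chi(h)$; this does not depend on the choice of $h$. Let $\bar w$ and $j$ be given by Lemma~\ref{Lem:HL} for $c$, and set
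\[A=\{k\in K_\ell:k^{-1}a_i\in[w_i]\text{ for all }i\leq d\}.\]
This set is open, and it is non-empty by the preceding remarks with $\bar t=\bar w$.

Given $F$, let $P=\{g^{-1}a_i:g\in F,\ i\leq d\}$. Choose $n\geq\max_i|w_i|$ so large that distinct points of $P$ differ in their first $n$ coordinates and $c^{-1}[j]$ contains an $n$-matrix $\prod_iD_i$ above $\bar w$. The cones $[w_i]$ are pairwise disjoint, so we can define $p\colon P\to V$ as follows.
\begin{itemize}
\item If $v\in[w_i]$, then $p(v)=t^*$ for some $t\in D_i$ extending $v|n$.
\item If $v$ lies in none of the $[w_i]$, then $p(v)=v$.
\end{itemize}
The map $p$ preserves the first $n$ coordinates, so it is isometric. By Lemma~\ref{Lem:Extend}, there is $h\in H_n\subseteq H_\ell$ such that $h^{-1}$ extends $p$.

Suppose $g\in F$ and $gh\in A$. For each $i$, the point $(gh)^{-1}a_i=p(g^{-1}a_i)$ lies in $[w_i]$. Since $p$ preserves the first $n$ coordinates, $g^{-1}a_i\in[w_i]$ as well. So $(gh)^{-1}a_i=t_i^*$ for some $t_i\in D_i$. Therefore $\chi(gh)=c(\bar t)=j$.
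\end{proof}

\begin{theorem}\label{Thm:Example}
For every $\ell<\omega$, we have $\M(H_\ell)\cong\rmS_{H_\ell}(K_\ell)$. In particular, $\M(H)\cong\rmS_H(K)$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Corollary~\ref{Cor:Static}, with the identity of $K_\ell$ as base point. The return set of $A\subseteq K_\ell$ is then $A\cap H_\ell$, and we may take the base at the identity of $H_\ell$ to consist of open subgroups.

Let $U$ be an open subgroup and let $S\subseteq H_\ell$ be $F_0$-syndetic. Order $F_0$, and let $\chi(h)$ be the first $g\in F_0$ with $gh\in US$. This coloring is constant on each coset $U'h$, where $U'=\bigcap_{g\in F_0}g^{-1}Ug$. Proposition~\ref{Prop:Coloring} gives $A\in\op(K_\ell)$ and a color $g_0\in F_0$. Given a finite $F\subseteq H_\ell$, there is $h$ such that $\chi$ takes the value $g_0$ on $g_0^{-1}Fh\cap A$. Then $Fh\cap g_0A\subseteq US$. So the open set $g_0A$ is as required.
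\end{proof}

We can now answer the four questions from the introduction. Of the tau-topology on $\aut(\mg)$, we only need that the sets $\{p:p[A]\cap B\neq\emptyset\}$ are open for $A,B\in\op(\mg)$ \cite[Proposition~8.6]{BZ}.

\begin{corollary}\label{Cor:Answers}
The Polish group $H$ is not in $\GPP$, and hence not in $\TMD$. Nevertheless:
\begin{enumerate}
\item $\M(H)$ has countable $\pi$-weight.
\item $H\in\AMD$, so $\M^\sfW(H)\cong\rmS_H(\M(H)^\sfW)$ in every forcing extension $\sfW$.
\item The tau-topology on $\aut(\M(H))$ is Hausdorff.
\item $\M(H\times H)\cong\rmS_{H\times H}(\M(H)\times\M(H))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $v\in V$, the set of $k\in K$ sending the zero sequence to $v$ is closed and nowhere dense. These countably many sets cover $H$. So every orbit $Hk$ of the minimal flow $K$ is meager, and $H\notin\GPP$.
\vspace{2mm}

\noindent(1) and (2): By Theorem~\ref{Thm:Example}, $\pw(\M(H))=\pw(K)=\aleph_0$. Now apply Theorem~\ref{Thm:Dichotomy}.
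\vspace{2mm}

\noindent(3): Let $\pi\colon\M(H)\to K$ be an $H$-map, which is irreducible by Theorem~\ref{Thm:Example}. For $p\in\aut(\M(H))$, the function $x\mapsto\pi(x)^{-1}\pi(p(x))$ is continuous and $H$-invariant. It therefore has a constant value $k_p\in K$.

The map $p\mapsto k_p$ is injective. Indeed, if $k_p=k_q$, then $r=pq^{-1}$ preserves every fiber of $\pi$. If $r$ were not the identity, some $B\in\op(\M(H))$ would be disjoint from $r[B]$. This is impossible, as $B$ contains a fiber.

Given $p\neq q$, choose an open neighborhood $A$ of the identity in $K$ such that $A^{-1}Ak_p$ and $A^{-1}Ak_q$ are disjoint. The set
\[\{r:r[\pi^{-1}[A]]\cap\pi^{-1}[Ak_p]\neq\emptyset\}=\{r:k_r\in A^{-1}Ak_p\}\]
is a tau-open neighborhood of $p$, and it is disjoint from the corresponding neighborhood of $q$.
\vspace{2mm}

\noindent(4): The $(H\times H)$-flow $\M(H)\times\M(H)$ is minimal, so we have $(H\times H)$-maps
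\[\M(H\times H)\to\M(H)\times\M(H)\to K\times K.\]
The composition is irreducible by Theorem~\ref{Thm:Example} with $\ell=1$. Hence so is the first map.
\end{proof}

For $G\in\TMD$, the flow $\mg$ is an irreducible extension of a compact group extension of a proximal flow, and $\aut(\mg)$ is tau-Hausdorff \cite[Sections~8 and~10.2]{BZ}. The group $H$ has both properties, but our proof of this uses the compact group $K$.

\begin{question}\label{Que:Structure}
Do these two properties hold for every $G\in\AMD$?
\end{question}

Theorem~\ref{Thm:Example} shows that $H^{2^\ell}\in\AMD$ for every $\ell$. We do not know the general statement.

\begin{question}\label{Que:Products}
If $G_0,G_1\in\AMD$, is $G_0\times G_1\in\AMD$? Is $\M(G_0\times G_1)$ the Gleason completion of $\M(G_0)\times\M(G_1)$?
\end{question}

\end{document}
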